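# A short proof of Shkredov's growth theorem in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A=[A,A,0]$ be a subset of the Heisenberg group. Shkredov proved that $|\mathcal A\mathcal A|\gg\min\{|\mathcal A|^{7/4},p|\mathcal A|\}$ over $\mathbb F_p$, and that $|\mathcal A\mathcal A|\gg|\mathcal A|^{7/4+\delta}$ over $\mathbb R$ for some $\delta>0$. We deduce both bounds in about a page, for every $\delta<1/36$, by cutting $\mathcal A\mathcal A$ into planar slices. The only tool is the Szemerédi–Trotter bound for rich lines. We include a short proof of that bound over any field, adapted from Lewko, so the argument is self-contained. An optional last section raises the exponent to $20/11-o(1)$, both in characteristic zero and for $|A|\le\sqrt p$ in characteristic $p$.

## 1. Introduction

Let $F$ be a field of characteristic $p$, where we put $p=\infty$ in characteristic zero. All constants implied by $\ll$ and $\gg$ are absolute. The Heisenberg group over $F$ consists of the matrices

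$$
[x,y,z]=\begin{pmatrix}1&x&z\\0&1&y\\0&0&1\end{pmatrix},
\qquad [x,y,z][x',y',z']=[x+x',\,y+y',\,z+z'+xy'].
$$

For a finite set $A\subseteq F$ with $|A|\ge2$, put $\mathcal A=\{[a,b,0]:a,b\in A\}$. Thus $|\mathcal A|=|A|^2$. We prove Shkredov's theorem [Sh, Theorem 2] in the following explicit form.

**Theorem 1.**

(a) *Over any field, and in particular over $\mathbb F_p$,*
$$|\mathcal A\mathcal A|\gg\min\{|\mathcal A|^{7/4},\ p|\mathcal A|\}.$$

(b) *In characteristic zero, and in particular over $\mathbb R$,*
$$|\mathcal A\mathcal A|\gg|\mathcal A|^{7/4+1/36}(\log|A|)^{-1/9}.$$

### Previous proofs

The problem is due to Hegyvári and Hennecart [HH]. They observed that $|\mathcal A\mathcal A|\ge|A|^2\max\{|AA|,|A+A|\}$. The authors of [AHKPV] also credit them with the exponent $7/4$ in $\mathbb F_p$ for $|A|\le p^{2/3}$.

Shkredov [Sh] bounds the energy of $\mathcal A$, that is, the number of solutions of $g_1g_2=g_3g_4$ in $\mathcal A$. Over $\mathbb F_p$ he uses Rudnev's point–plane theorem [Ru], which rests on the Guth–Katz analysis of lines in space and on ruled surfaces. Murphy and Wheeler [MW] extended this approach to more general sets. Over $\mathbb R$, Shkredov obtains an unspecified gain $\delta$ from an energy estimate of Rudnev and Shkredov [RS]. That estimate uses growth in the affine group and the noncommutative Balog–Szemerédi–Gowers theorem.

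The simplest earlier proof of the real case that I know is by Anh, Ham, Koh, Pham and Vinh [AHKPV]. It also gives the best exponent I have seen stated, $29/16-o(1)$, and works over $\mathbb C$. It bounds the energy of $\mathcal A$ by two separate incidence arguments, one in terms of the additive energy of $A$ and one in terms of its multiplicative energy. It then invokes the low-energy decomposition theorem of Rudnev, Shkredov and Stevens [RSS], which supplies the gain over $7/4$. Substituting Xue's later decomposition theorem [Xu] would give $20/11-o(1)$ over $\mathbb R$.

### What is new

Our proof of Theorem 1 never estimates the energy of $\mathcal A$. It uses no point–plane theorem, no Balog–Szemerédi–Gowers theorem and no decomposition theorem.

The new step is inequality (2) below, a lower bound for each planar slice of $\mathcal A\mathcal A$. Summing it gives (a). It also shows that if (a) is nearly sharp, then one small set contains $a+c$ for seven eighths of all pairs $(a,c)\in A^2$. This is stronger information than large additive energy, and the collinear-triples argument of Elekes and Ruzsa [ER] applies to it directly. That gives (b).

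We need one lemma.

**Lemma 2 (rich lines).** *Let $Q\subseteq F^2$ have $m$ points, and let $k\ge2$ be an integer with $4m<pk$. The number of nonvertical lines containing at least $k$ points of $Q$ is at most*
$$128\,\frac{m^2}{k^3}+4\,\frac mk.$$

This lemma is not new. Up to constants, it is due to Szemerédi and Trotter [ST] over $\mathbb R$ and to Lewko [Le] over arbitrary fields. Miao and Xie [MX] obtained the prime field case independently. Section 3 gives a complete proof. It is Lewko's polynomial argument in dual form, shortened by using a single resultant in place of his auxiliary lines and multiplicity lemma.

Section 4, which is not needed for Theorem 1, proves a sharper bound.

**Theorem 3.** *If $|A|^2\le p$, and in particular in characteristic zero, then*
$$|\mathcal A\mathcal A|\gg|\mathcal A|^{20/11}(\log|A|)^{-3/11}.$$

As far as I know, no exponent above $7/4$ has previously been stated for arbitrary small subsets of $\mathbb F_p$.

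## 2. Proof of Theorem 1

Sets of bounded size are covered by the implied constants. We may therefore delete $0$ from $A$ and assume that $N=|A|\ge2$. Since $[a,d,0][c,b,0]=[a+c,b+d,ab]$, we identify $\mathcal A\mathcal A$ with

$$P=\{(a+c,\ b+d,\ ab):a,b,c,d\in A\}\subseteq F^3.$$

Fix one factorization $ab$ of each element of $AA$ and let $c,d$ vary. This gives the bound from [HH]:

$$|P|\ge N^2|AA|.\tag{1}$$

Let $r(t)=|A\cap(t-A)|$ be the number of representations of $t$ as a sum of two elements of $A$. Then $r(t)\le N$ and $\sum_t r(t)=N^2$.

### Step 1. Slices, and the proof of (a)

Let $P_t=\{(x,z):(x,t,z)\in P\}$. Following Elekes [El], consider the lines

$$z=b(x-c),\qquad b\in A\cap(t-A),\quad c\in A.$$

These $Nr(t)$ lines are distinct because $b\ne0$. Each contains $N$ points of $P_t$, namely $(a+c,ab)$ for $a\in A$. By Lemma 2 with $k=N$, either $|P_t|\ge pN/4$ or

$$Nr(t)\ll\frac{|P_t|^2}{N^3}+\frac{|P_t|}{N}.$$

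Since $r(t)\ge\sqrt{r(t)}$, in both cases

$$|P_t|\gg\min\{N^2\sqrt{r(t)},\ pN\}.\tag{2}$$

As $r(t)\le N$, this minimum is at least $\frac{r(t)}{N}\min\{N^{5/2},pN\}$. Summing over $t$ gives $|P|\gg\min\{N^{7/2},pN^2\}$, which is (a).

### Step 2. Most sums lie in a small set

Assume that $N^2\le p$, which is automatic in characteristic zero. Define $M$ by

$$|P|=MN^{7/2}.$$

The minimum in (2) is now its first term. Hence $\sum_t\sqrt{r(t)}\le CMN^{3/2}$ for an absolute constant $C$. Put $\tau=N/(8CM)^2$ and $S=\{t:r(t)\ge\tau\}$. Then

$$|S|\le\frac{N^2}{\tau}\ll M^2N,
\qquad
\sum_{t\notin S}r(t)\le\sqrt\tau\sum_t\sqrt{r(t)}\le\frac{N^2}{8}.$$

So at most $N^2/8$ pairs $(a,c)\in A^2$ have $a+c\notin S$. Consequently the set

$$B=\{a\in A:\ a+c\notin S\text{ for at most }N/4\text{ elements }c\in A\}$$

has at least $N/2$ elements. In particular $|S|\ge3N/4$, so $X=A\cup S$ satisfies

$$|X|\ll M^2N.\tag{3}$$

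Also $\log|X|\ll\log N$, because $S\subseteq A+A$.

### Step 3. Collinear triples, and the proof of (b)

Now let $p=\infty$. Let $T$ count the ordered triples of points of $X\times X$ that lie on a nonvertical line and whose first two points are distinct.

For $k=2,4,8,\ldots$ up to $|X|$, consider the lines with at least $k$ and fewer than $2k$ points of $X\times X$. By Lemma 2 they contribute $\ll k^3(|X|^4/k^3+|X|^2/k)\ll|X|^4$ triples. By (3),

$$T\ll|X|^4\log|X|\ll M^8N^4\log N.\tag{4}$$

On the other hand, by Cauchy–Schwarz and (1), the equation $ab'=a'b$ has at least

$$\frac{|B|^4}{|AA|}\gg\frac{N^{5/2}}{M}$$

solutions with $a,a',b,b'\in B$. Fix one. By the definition of $B$, at least $N/2$ elements $c\in A$ satisfy $c+a,\,c+a'\in S$. Likewise, at least $N/2$ elements $d\in A$ satisfy $d+b,\,d+b'\in S$. For each such $c$ and $d$, the points

$$(c,d),\qquad(c+a,\ d+b),\qquad(c+a',\ d+b')$$

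of $X\times X$ lie on a line of slope $b/a=b'/a'$, and the first two are distinct. The triple determines $a,a',b,b',c,d$. Therefore $T\gg N^{9/2}/M$.

Comparing with (4) gives $M^9\gg N^{1/2}/\log N$. Hence

$$|P|\gg N^{7/2+1/18}(\log N)^{-1/9},$$

which is (b). $\square$

## 3. Proof of Lemma 2

For $k=2$ there are at most $m^2$ lines, so let $k\ge3$. Put

$$e=\lfloor(k-1)/2\rfloor,\qquad D=\lfloor4m/k\rfloor.$$

Then $k/4\le e<k/2\le e+1$ and $D<p$. Call a nonvertical line *rich* if it contains at least $k$ points of $Q$.

**Interpolation.** Consider the polynomials $G(x,s,w)$ of degree at most $e$ in $x$ and of total degree at most $D$ in $s,w$. They form a space of dimension $(e+1)\binom{D+2}{2}>m(D+1)$. For each $(x_0,y_0)\in Q$, impose the identity

$$G(x_0,\ s,\ y_0-sx_0)=0\quad\text{in }F[s].\tag{5}$$

These are at most $m(D+1)$ linear conditions, so there is a solution $G\ne0$.

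Replace $G$ by the product of its distinct irreducible factors. This preserves the degree bounds. It also preserves (5), because $F[s]$ is a domain. The substitution $w=y-sx$ is invertible, so

$$f(x,y,s)=G(x,\ s,\ y-sx)$$

is nonzero and squarefree. It has degree at most $D$ in each of $y$ and $s$.

**A rich line gives a multiple root.** Let $y=\alpha x+\beta$ be rich, and expand

$$f(x,\ \alpha x+\beta,\ \alpha+h)=G(x,\ \alpha+h,\ \beta-hx)=\sum_j g_j(x)h^j.$$

In the third argument of $G$, each $x$ comes with a factor $h$. Thus $\deg g_j\le e+j$. By (5), every $g_j$ vanishes at the $x$-coordinates of the points of $Q$ on the line, and there are at least $k>2e$ of these. Hence $g_0=\dots=g_e=0$. In other words,

$$(s-\alpha)^{e+1}\quad\text{divides}\quad f(x,\ \alpha x+\beta,\ s).\tag{6}$$

**Counting with the resultant.** At most $D$ of the polynomials $y-\alpha x-\beta$ divide $f$. So if there are more than $D$ rich lines, then $f(x,\alpha x+\beta,s)\ne0$ for one of them, and (6) gives $n:=\deg_s f>e$. We may assume this, since otherwise we are done.

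Write $f_s=\partial f/\partial s$. Let $R(x,y)$ be the resultant of $f$ and $f_s$ with respect to $s$. Up to sign, it is the determinant whose columns list the coefficients of the $2n-1$ polynomials

$$f,\ sf,\ \dots,\ s^{n-2}f,\qquad f_s,\ sf_s,\ \dots,\ s^{n-1}f_s\tag{7}$$

in the basis $1,s,\dots,s^{2n-2}$. Hence $\deg_yR\le2D^2$. By Gauss's lemma, $f$ is squarefree in $F(x,y)[s]$. Its degree $n$ is less than $p$, so it is coprime to $f_s$. Therefore $R\ne0$.

Given a rich line $y=\alpha x+\beta$, compute the determinant in the basis $1,(s-\alpha),\dots,(s-\alpha)^{2n-2}$ instead. This change of basis has determinant $1$. By (6), every polynomial in (7) becomes divisible by $(s-\alpha)^e$ when we set $y=\alpha x+\beta$. So each of the first $e$ rows is divisible by $y-\alpha x-\beta$, and

$$(y-\alpha x-\beta)^e\mid R.$$

Distinct lines give coprime factors. Thus there are at most $2D^2/e\le128m^2/k^3$ rich lines. $\square$

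This completes the proof of Theorem 1.

## 4. A sharper exponent: proof of Theorem 3

We keep Steps 1 and 2 and replace Step 3 by a more efficient count, which applies Lemma 2 to two different grids. This device is in the spirit of Solymosi [So] and Xue [Xu].

Put $K=|X|/N$, so that $1\le K\ll M^2$ by (3). For $\mu\in F$ and $c\in A$, let

$$n(\mu,c)=|\{a\in B:c+\mu a\in A\}|.$$

Since $0\notin B$, we have $\sum_{\mu,c}n(\mu,c)\le N^3$. We claim that

$$\sum_{\mu,c}n(\mu,c)^2\ll K^{4/3}N^3\log N.\tag{8}$$

Let $k$ be an integer with $5K\le k\le N$, and let $\nu_k$ count the pairs $(\mu,c)$ with $n(\mu,c)\ge2k$. Let $L$ be the set of nonvertical lines containing at least $k$ points of $X\times A$. Since $4KN^2<pk$, Lemma 2 gives $|L|\ll K^2N^4/k^3$.

Fix a pair counted by $\nu_k$. By the definition of $B$ and Markov's inequality, at least $N/2$ elements $x\in A$ satisfy $x+a\in S$ for at least half of the $a$ counted by $n(\mu,c)$. For each such $x$, the line of slope $\mu$ through $(x,c)$ contains at least $k$ points $(x+a,c+\mu a)$ of $X\times A$. Hence the number $I$ of incidences between $A\times A$ and $L$ is at least $N\nu_k/2$.

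Put $j=\lceil kK^{-2/3}\rceil\ge5$. Lines with fewer than $j$ points of $A\times A$ contribute at most $j|L|$ to $I$. For the other lines, apply Lemma 2 to $A\times A$ at the thresholds $j,2j,4j,\ldots$ up to $N$. This is allowed because $4N^2<pj$, and it bounds their contribution by $O(N^4/j^2)$. Thus

$$N\nu_k\ll\frac{jK^2N^4}{k^3}+\frac{N^4}{j^2}\ll\frac{K^{4/3}N^4}{k^2}.$$

So the pairs with $2k\le n(\mu,c)<4k$ contribute $O(K^{4/3}N^3)$ to (8). The pairs with $n(\mu,c)<2\lceil5K\rceil$ contribute $O(KN^3)$. Summing over $k=2^i\lceil5K\rceil\le N$ proves (8).

Now let $E$ count the solutions of

$$a+c=a'+c',\qquad b+d=b'+d',\qquad ab=a'b'$$

with $a,a',b,b'\in B$ and $c,c',d,d'\in A$. Given a solution, put $\mu=1-a'/a=1-b/b'$. Then $c'=c+\mu a$ and $d=d'+\mu b'$, and the solution is determined by $(\mu,a,c,b',d')$. By Cauchy–Schwarz and (8),

$$E\le\sum_\mu\Big(\sum_c n(\mu,c)\Big)^2\le N\sum_{\mu,c}n(\mu,c)^2\ll M^{8/3}N^4\log N.$$

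By Cauchy–Schwarz again, $MN^{7/2}=|P|\ge|B|^4N^4/E$. Therefore $M^{11/3}\gg N^{1/2}/\log N$, and

$$|P|\gg N^{40/11}(\log N)^{-3/11}.\qquad\square$$
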